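\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Stable oscillations in a diffusive SIS model]{Stable periodic solutions near the endemic equilibrium in a diffusive SIS model with unequal diffusion rates}
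\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SIS reaction-diffusion model of Allen, Bolker, Lou and Nevai, who conjectured that its endemic equilibrium is globally asymptotically stable whenever it exists. We show that the conjecture fails in every smooth bounded domain, in every dimension. For every sufficiently large ratio $d_I/d_S$ of the diffusion rates, we construct time-independent transmission and recovery rates for which the equilibrium is unstable and there is an orbitally asymptotically stable periodic solution. For other rates, a periodic solution coexists with a locally stable equilibrium. In the opposite direction, the equilibrium is locally stable for all rates if $|d_S-d_I|\le d_I/2$. It is globally stable in a smaller range, whose width depends only logarithmically on the size of the rates.
\end{abstract}

\maketitle

\section{Introduction}

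This paper concerns the long-time behavior of the susceptible-infected-susceptible (SIS) model
\begin{equation}\label{sis}
\begin{cases}
\partial_tS-d_S\Delta S=-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I,&\text{in }\Omega\times(0,\infty),\\[2mm]
\partial_tI-d_I\Delta I=\beta(x)\dfrac{SI}{S+I}-\gamma(x)I,&\text{in }\Omega\times(0,\infty),\\[2mm]
\partial_\nu S=\partial_\nu I=0,&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
introduced by Allen, Bolker, Lou and Nevai \cite{ABLN08}. The unknowns $S$ and $I$ are the densities of susceptible and infected individuals in a smooth bounded domain $\Omega\subset\R^n$, $n\ge1$. The constants $d_S,d_I>0$ are their diffusion rates. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive H\"older continuous functions on $\Ob$. For continuous nonnegative initial data with $I(\cdot,0)\not\equiv0$, the solution is global and positive, and the total population $N=\int_\Omega(S+I)$ is conserved.

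The threshold for persistence of the disease is given by the basic reproduction number
\[
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega\beta\varphi^2}{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)} .
\]
As proved in \cite{ABLN08}, the disease dies out if $\mathcal R_0<1$. If $\mathcal R_0>1$, there is exactly one positive steady state with a given total population, called the endemic equilibrium. Later work describes its shape for small or large diffusion \cite{Peng09,PengYi13}. Variants of the model include patches \cite{ABLN07}, time-periodic rates \cite{PengZhao12}, advection \cite{CLL17} and mass action incidence \cite{DengWu16}.

We address the {\it global stability conjecture} of \cite{ABLN08}: when $\mathcal R_0>1$, is the endemic equilibrium globally asymptotically stable? Peng and Liu \cite{PengLiu09} proved that it is when $d_S=d_I$ and when $\beta/\gamma$ is constant. Theirs is the closest earlier result known to us. We are not aware of an earlier example of an unstable endemic equilibrium, or of a solution of \eqref{sis} that oscillates forever.

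Our method has features in common with the work of Li and Terracini \cite{LT26} on strongly competing Lotka--Volterra systems. They prescribe a limit profile and construct exact solutions near it when the interaction is large. Their linear estimate \cite[Section~2.4]{LT26} has two steps. First, a weighted combination of two equations is free of the large interaction term; for two competing species this device was used by Dancer and Du \cite{DD94}. Second, each density is recovered from that combination through a scalar equation, with a bound independent of the size of the interaction \cite[Appendix~A.2]{LT26}.

In \eqref{sis} the corresponding combination is $d_SS+d_II$. Its constancy at equilibrium was already used in \cite{ABLN08}, and the equation for $S+I$ is a standard tool for systems with mass control \cite{Pierre10}. We apply the two steps of \cite{LT26} to the eigenvalue problem and to the evolution problem when the diffusion rates are close. The interface layers of that paper have no counterpart here.

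\subsection{The main results}

For the counterexample we prescribe the equilibrium and let $d_I$, $\beta$ and $\gamma$ grow together. The limit is a scalar nonlocal problem, as for shadow systems \cite{Nishiura82}. Its eigenvalues are the zeros of a transfer function of the heat equation. We start from a segregated pair of functions: one locates the susceptibles, and the other locates the region where they affect the growth of the infection. Diffusion between the two regions acts as a delay and produces a pair of imaginary zeros. We then make susceptibles scarce in one small ball, whose position decides the direction of the Hopf bifurcation.

Some of these ingredients are classical in other settings. See \cite{HSD81} for oscillations caused by delays in epidemic models, \cite{FP90} for oscillations in scalar nonlocal equations, and \cite{CM09} for transfer functions.

Below, stability refers to perturbations that are small in the uniform norm and preserve $N$.

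\begin{theorem}\label{thm-main}
Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain. There is a constant $\Lambda=\Lambda(\Omega)$ such that the following holds for all $d_S,d_I,N>0$ with $d_I\ge\Lambda d_S$.
\begin{enumerate}
\item[(i)] There are positive $\beta,\gamma\in C^\infty(\Ob)$ with $\mathcal R_0>1$ for which the endemic equilibrium is linearly unstable, and \eqref{sis} has a positive periodic solution which is not constant in time and is orbitally asymptotically stable.
\item[(ii)] There are positive $\beta,\gamma\in C^\infty(\Ob)$ with $\mathcal R_0>1$ for which the endemic equilibrium is locally asymptotically stable, and \eqref{sis} has a positive periodic solution which is not constant in time.
\end{enumerate}
In both cases the periodic solution has total population $N$, and $\beta-\gamma$ changes sign in $\Omega$.
\end{theorem}

\begin{remark}
Either part disproves the conjecture. Since $\beta-\gamma$ changes sign, the habitat has both high-risk and low-risk sites, as in \cite{ABLN08}. In (i) an open set of initial data leads to sustained oscillations. Part (ii) shows that the conjecture cannot be repaired by assuming local stability.
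\end{remark}

The same change of variables shows that the instability requires a definite gap between the diffusion rates. The gap in the next theorem does not depend on the domain, the dimension or the rates.

\begin{theorem}\label{thm-local}
Assume $|d_S-d_I|\le d_I/2$. Then every endemic equilibrium of \eqref{sis} is linearly stable, and hence locally asymptotically stable.
\end{theorem}

In a smaller range the conjecture is true. This extends the case $d_S=d_I$ of \cite{PengLiu09}.

\begin{theorem}\label{thm-global}
There is a constant $c_\Omega>0$, depending only on $\Omega$, with the following property. Assume
\begin{equation}\label{window}
|d_S-d_I|\le\frac{c_\Omega\,d_I}{\log A},\qquad A=2+\frac{\|\beta\|_\infty+\|\gamma\|_\infty}{d_I},
\end{equation}
and let $(S_*,I_*)$ be an endemic equilibrium. Then it is locally asymptotically stable, and every positive solution with the same total population converges to it uniformly as $t\to\infty$.
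\end{theorem}

\begin{remark}
We do not determine the best value of $\Lambda$. We also leave open whether the equilibrium can be unstable when $d_S>3d_I/2$, and whether the logarithm in \eqref{window} is needed.
\end{remark}

\subsection{Notation}
We use the following conventions.
\begin{enumerate}
\item Integrals without a specified domain are over $\Omega$, and $\langle f\rangle=|\Omega|^{-1}\int f$. All elliptic and parabolic equations carry homogeneous Neumann conditions.
\item $r=d_S/d_I$ and $\eps=1-r$.
\item $\Pi=\{\lambda\in\C:\Re\lambda\ge0\}$ and $\mathcal O=\C\setminus(-\infty,-\mu_1]$, where $\mu_1$ is the first positive Neumann eigenvalue of $-\Delta$.
\item For $\lambda\in\mathcal O$, $T_\lambda f$ is the unique solution $w$ of
\[
\lambda(w-f)=\Delta w,\qquad \int(w-f)=0 .
\]
Thus $T_\lambda=\lambda(\lambda-\Delta)^{-1}$ for $\lambda\neq0$, and $T_0f=\langle f\rangle$.
\item $X=\{(\phi_1,\phi_2)\in C(\Ob)^2:\int(\phi_1+\phi_2)=0\}$. The eigenvalues of an equilibrium are those of the linearization of \eqref{sis} on the complexification of $X$. This operator generates an analytic semigroup and has compact resolvent. Linear stability means that it has no eigenvalue in $\Pi$.
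\end{enumerate}

Section~\ref{sec-variables} introduces the weighted variables. Section~\ref{sec-osc} proves Theorem~\ref{thm-main}, and Section~\ref{sec-close} proves Theorems~\ref{thm-local} and \ref{thm-global}. The appendices collect the properties of $T_\lambda$ and the form of the Hopf bifurcation theorem that we use.

\section{The system in weighted variables}\label{sec-variables}

Let $(S_*,I_*)$ be an endemic equilibrium. Adding its two equations shows that $d_SS_*+d_II_*$ is harmonic, so it equals a constant $\kappa>0$. Define
\begin{equation}\label{data}
\vt=\frac{d_II_*}{\kappa}\in(0,1),\qquad z=1-\eps\vt=\frac{d_S(S_*+I_*)}{\kappa}>0,\qquad B=\frac{r\beta\vt^3}{z^2}>0 .
\end{equation}
We replace the unknowns by
\[
w=\frac{d_SS+d_II}{\kappa},\qquad p=\frac{I}{I_*}.
\]
This is an invertible linear change of variables, and the equilibrium becomes $w=p=1$. The reaction terms disappear from one equation. In the other they push $p$ towards $w$.

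\begin{lemma}\label{lem-variables}
A positive pair $(S,I)$ solves \eqref{sis} if and only if
\begin{align}
\partial_t(w-\eps\vt p)&=d_S\Delta w,\label{eq-w}\\
\vt^2\partial_tp&=d_I\dv(\vt^2\nabla p)+B\,\frac{zp\,(w-p)}{w-\eps\vt p}.\label{eq-p}
\end{align}
It has the same total population as the equilibrium if and only if $\int(w-\eps\vt p)=\int z$.
\end{lemma}
\begin{proof}
We have $w-\eps\vt p=d_S(S+I)/\kappa$. This gives the last assertion, and shows that \eqref{eq-w} is the sum of the two equations in \eqref{sis}. The second equation in \eqref{sis} can be written as
\[
\partial_tI=d_I\Delta I+I\Bigl(\beta-\gamma-\frac{\beta I}{S+I}\Bigr).
\]
Inserting $I=I_*p$ and using the equation for $I_*$, we find
\[
\vt^2\partial_tp=d_I\dv(\vt^2\nabla p)+\beta\vt^2p\Bigl(\frac{I_*}{S_*+I_*}-\frac{I}{S+I}\Bigr).
\]
The last bracket equals
\[
\frac{r\vt}{z}-\frac{r\vt p}{w-\eps\vt p}=\frac{r\vt\,(w-p)}{z\,(w-\eps\vt p)},
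\]
which proves \eqref{eq-p}.
\end{proof}

It follows that $\lambda$ is an eigenvalue exactly when the problem
\begin{equation}\label{eigen}
\lambda(w-\eps\vt p)=d_S\Delta w,\qquad
\lambda\vt^2p=d_I\dv(\vt^2\nabla p)+B(w-p),\qquad \int(w-\eps\vt p)=0
\end{equation}
has a nonzero solution. We can also choose $\vt$ and $B$ first, and then recover the rates.

\begin{lemma}\label{lem-converse}
Let $\vt,B\in C^\infty(\Ob)$ satisfy $0<\vt<1$, $\partial_\nu\vt=0$ and $B>0$. Put $z=1-\eps\vt$ and
\begin{equation}\label{rates}
\beta=\frac{Bz^2}{r\vt^3},\qquad \gamma=\frac{\beta(1-\vt)}{z}+d_I\frac{\Delta\vt}{\vt}.
\end{equation}
Assume $\gamma>0$ on $\Ob$. Then $\mathcal R_0>1$, and for every $\kappa>0$ the pair $S_*=\kappa(1-\vt)/d_S$, $I_*=\kappa\vt/d_I$ is an endemic equilibrium satisfying \eqref{data}.
\end{lemma}
\begin{proof}
Since $S_*/(S_*+I_*)=(1-\vt)/z$, the definition of $\gamma$ is the stationary equation for $I_*$. The equation for $S_*$ follows because $d_SS_*+d_II_*$ is constant. Testing the equation for $I_*$ by $I_*$ gives $\int(d_I|\nabla I_*|^2+\gamma I_*^2)<\int\beta I_*^2$, so $\mathcal R_0>1$.
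\end{proof}

\section{The problem with a large ratio of diffusion rates}\label{sec-osc}

After rescaling time we may take
\[
d_S=1,\qquad d_I=\delta^{-2},\qquad \eps=1-\delta^2 .
\]
We will choose $\vt=1-\zeta$ and $B=b/\delta$, with $\zeta$ independent of $\delta$. Formally, as $\delta\to0$ in \eqref{eigen}, the function $p$ becomes constant, $w-p=-p\,T_\lambda\zeta$, and the second equation reduces to $\int b(w-p)=0$. We first study this limit problem. The passage to the limit is justified in Subsection~\ref{sec-linear}.

\subsection{Existence and nondegeneracy of critical profiles}

\begin{definition}\label{def-profile}
A profile is a pair $b,\zeta\in C^\infty(\Ob)$ with $b>0$, $0<\zeta<1$ and $\partial_\nu\zeta=0$. Its characteristic function is
\[
F(\lambda)=\int b\,T_\lambda\zeta,\qquad\lambda\in\mathcal O .
\]
The profile is critical, with frequency $\omega>0$, if $\pm\ii\omega$ are the only zeros of $F$ in $\Pi$ and they are simple.
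\end{definition}

By Lemma~\ref{lem-T}, $F$ is holomorphic, $F(\bar\lambda)=\overline{F(\lambda)}$, $F(0)>0$, and
\begin{equation}\label{F-infinity}
F(\lambda)\longrightarrow\int b\zeta>0\qquad\text{as }|\lambda|\to\infty\text{ in }\Pi .
\end{equation}
In particular $F$ has finitely many zeros in $\Pi$.

\begin{proposition}\label{prop-critical}
Every smooth bounded domain admits a critical profile.
\end{proposition}
\begin{proof}
(a) We begin with a segregated pair. Let $b^\sharp,\zeta^\sharp\in C_c^\infty(\Omega)$ be nonnegative and nonzero, with disjoint supports, and put $H(\lambda)=\int b^\sharp T_\lambda\zeta^\sharp$. Applying Lemma~\ref{lem-T}(c) three times gives
\[
T_\lambda\zeta^\sharp=\zeta^\sharp+\lambda^{-1}\Delta\zeta^\sharp+\lambda^{-2}\Delta^2\zeta^\sharp+\lambda^{-3}T_\lambda\Delta^3\zeta^\sharp .
\]
The first three terms vanish on the support of $b^\sharp$. Hence
\begin{equation}\label{H-decay}
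|H(\lambda)|\le C|\lambda|^{-3}\qquad\text{in }\Pi\setminus\{0\}.
\end{equation}
Since $H(0)>0$, the function $H$ is not constant.

We claim that $H$ takes a negative real value in $\{\Re\lambda>0\}$. If not, it also omits the value $0$ there, by the open mapping theorem. The principal square root of $H$ is then holomorphic and has positive real part. Harnack's inequality in a half-plane gives $\Re\sqrt{H(x)}\ge x^{-1}\Re\sqrt{H(1)}$ for real $x\ge1$. This contradicts \eqref{H-decay}.

(b) The set $H(\Pi)\cup\{0\}$ is compact. Let $-h<0$ be its least real element. By the open mapping theorem, all zeros of $H+h$ in $\Pi$ lie on the imaginary axis. Choose $t>0$ with $t\int(b^\sharp+\zeta^\sharp)+t^2|\Omega|=h$, and set
\[
b=b^\sharp+t,\qquad \zeta=c\,(\zeta^\sharp+t),
\]
where $c>0$ is so small that $\zeta<1$. This is a profile. Since $T_\lambda$ preserves constants and integrals, its characteristic function is $F=c(H+h)$. Thus $F$ has zeros in $\Pi$, and they are nonzero and purely imaginary.

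(c) We now move the surplus zeros to the left. Suppose $F(\ii\xi)=0$ with $\xi>0$. Lemma~\ref{lem-T}(d) gives
\[
\int b\,T_\lambda T_{\pm\ii\xi}\zeta=\mp\frac{\ii\xi}{\lambda\mp\ii\xi}F(\lambda).
\]
For small $\alpha>0$, replace $\zeta$ by $\zeta-\alpha\Im T_{\ii\xi}\zeta$. The new pair is a profile, and its characteristic function is
\[
\frac{\lambda^2+\alpha\xi\lambda+\xi^2}{\lambda^2+\xi^2}\,F(\lambda).
\]
The numerator has no zero in $\Pi$. So this operation lowers the order of the zeros $\pm\ii\xi$ by one, and changes no other zero in $\Pi$. After finitely many steps exactly one simple pair remains.
\end{proof}

For a critical profile with frequency $\omega$, define
\begin{equation}\label{psi}
\psi_j=T_{\ii j\omega}\zeta\quad(j=0,1,2),\qquad \hat b=\Re\frac{\psi_1}{F'(\ii\omega)},\qquad b_s=b+s\hat b .
\end{equation}
The real number $s$ will be the bifurcation parameter. Put $F_0(\lambda,s)=\int b_sT_\lambda\zeta$, so that $F_0(\cdot,0)=F$.

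\begin{lemma}[Nondegeneracy]\label{lem-nondeg}
The function $\hat b$ takes both signs in $\Omega$, and
\begin{equation}\label{transversal}
\Re\frac{\partial_sF_0}{\partial_\lambda F_0}(\ii\omega,0)=\int\hat b^2>0 .
\end{equation}
In particular, the map $(\xi,s)\mapsto F_0(\ii\xi,s)$ from $\R^2$ to $\C$ has an invertible differential at $(\omega,0)$.
\end{lemma}
\begin{proof}
Since $\int b\psi_1=F(\ii\omega)=0$, we have $\int b\hat b=0$. It is therefore enough to exclude $\hat b\equiv0$. In that case $\psi_1=\ii F'(\ii\omega)v$ with $v$ real, and the equation for $\psi_1$ becomes
\[
\ii\omega v-\Delta v=\omega\zeta/F'(\ii\omega).
\]
Its imaginary part shows that $v$ is a constant multiple of $\zeta$. Then $\int bv=0$ forces $v=0$, and the equation gives $\zeta=0$, a contradiction. Identity \eqref{transversal} follows from $\partial_sF_0(\ii\omega,0)=\int\hat b\psi_1$. It implies that $\ii\partial_\lambda F_0$ and $\partial_sF_0$ are linearly independent over $\R$.
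\end{proof}

\subsection{The cubic coefficient}
The direction of the bifurcation will be given by the number $\ell$ defined below. For a critical profile, $F(0)$ and $F(2\ii\omega)$ are nonzero. Set
\begin{equation}\label{c02}
c_0=-\frac{2}{F(0)}\int\frac{b|\psi_1|^2}{\zeta},\qquad
c_2=-\frac{1}{F(2\ii\omega)}\int\frac{b\psi_1^2}{\zeta},
\end{equation}
and
\begin{equation}\label{Gamma}
\Gamma=\int\frac b\zeta\Bigl[2|\psi_1|^2+\psi_1^2-2c_0\psi_1\psi_0-2c_2\bar\psi_1\psi_2\Bigr]
-3\int\frac{b}{\zeta^2}|\psi_1|^2\psi_1,\qquad
\ell=\Re\frac{\Gamma}{F'(\ii\omega)} .
\end{equation}
We do not need to evaluate $\ell$. Lowering $\zeta$ on a small ball hardly changes $F$, but it makes the last integral in $\Gamma$ dominate.

\begin{proposition}\label{prop-sign}
There is a critical profile with $\ell<0$, and there is a critical profile with $\ell>0$.
\end{proposition}
\begin{proof}
(a) Start from any critical profile, and fix $x_0\in\Omega$ with $\hat b(x_0)\ne0$. Let $\chi\in C_c^\infty(\R^n)$ satisfy $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$. For small $\eta>0$ put
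\[
\chi_\eta(x)=\chi\bigl(\eta^{-1/n}(x-x_0)\bigr),\qquad \zeta_\eta=(1-\chi_\eta)\zeta+\eta\chi_\eta,\qquad
E_\eta=\{|x-x_0|\le2\eta^{1/n}\}.
\]
Then $\eta\le\zeta_\eta<1$, and $\zeta_\eta\to\zeta$ in $L^k(\Omega)$ for every finite $k$. Since $|E_\eta|$ is a constant multiple of $\eta$,
\begin{equation}\label{hole}
\int\frac1{\zeta_\eta}\le C,\qquad m_\eta:=\int_{E_\eta}\frac1{\zeta_\eta^2}\ge\frac1{C\eta}.
\end{equation}

(b) The maps $(\xi,s)\mapsto\int b_sT_{\ii\xi}\zeta_\eta$ converge to $F_0(\ii\xi,s)$ in $C^1$ near $(\omega,0)$. By Lemma~\ref{lem-nondeg}, they vanish at points $(\omega_\eta,s_\eta)\to(\omega,0)$. For small $\eta$ the pair $(b_{s_\eta},\zeta_\eta)$ is a profile. By Lemma~\ref{lem-T}, its characteristic function converges to $F$ uniformly on $\Pi$ and locally uniformly on $\mathcal O$. In view of \eqref{F-infinity}, its zeros in $\Pi$ tend to $\pm\ii\omega$. By Hurwitz's theorem there is exactly one zero near each of these points, and it is simple. The new profile is thus critical, with frequency $\omega_\eta$.

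(c) Let $\Gamma_\eta$ and $\ell_\eta$ be the numbers \eqref{Gamma} for the new profile. By Lemma~\ref{lem-T}(a), $T_{\ii j\omega_\eta}\zeta_\eta\to\psi_j$ uniformly on $\Ob$. The first bound in \eqref{hole} shows that the constants \eqref{c02} and the first integral in \eqref{Gamma} remain bounded. So does the part of the last integral outside $E_\eta$. Consequently
\[
\frac{\Gamma_\eta}{m_\eta}\longrightarrow-3b(x_0)|\psi_1(x_0)|^2\psi_1(x_0),\qquad
\frac{\ell_\eta}{m_\eta}\longrightarrow-3b(x_0)|\psi_1(x_0)|^2\,\hat b(x_0).
\]
Here $\psi_1(x_0)\neq0$ because $\hat b(x_0)\neq0$. For small $\eta$, the sign of $\ell_\eta$ is therefore opposite to that of $\hat b(x_0)$. Lemma~\ref{lem-nondeg} allows both choices.
\end{proof}

\subsection{Linear analysis}\label{sec-linear}
From now on we fix a critical profile $(b,\zeta)$ with $\ell\ne0$, and use \eqref{psi} for this profile. Choose $s_0>0$ so that $b_s>0$ on $\Ob$ for $|s|\le s_0$. In Lemma~\ref{lem-converse} take
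\[
\vt=1-\zeta,\qquad B=b_s/\delta,\qquad\text{so that}\quad z=\zeta+\delta^2\vt .
\]
Formula \eqref{rates} gives
\begin{equation}\label{rates-delta}
\beta=\frac{b_sz^2}{\delta^3\vt^3},\qquad
\gamma=\frac1{\delta^3}\Bigl(\frac{b_sz\zeta}{\vt^3}+\delta\frac{\Delta\vt}{\vt}\Bigr),\qquad
\beta-\gamma=\frac1{\delta^2}\Bigl(\delta\frac{b_sz}{\vt^2}-\frac{\Delta\vt}{\vt}\Bigr).
\end{equation}
For small $\delta$ and $|s|\le s_0$, both rates are positive. Since $F$ is not constant, neither is $\vt$. The Neumann condition then implies that $\Delta\vt$ changes sign, and so does $\beta-\gamma$ for small $\delta$. Notice that the equilibrium does not depend on $s$.

For $f\in C(\Ob)$ we consider the forced version of \eqref{eigen},
\begin{equation}\label{forced}
\begin{cases}
\lambda(w-\eps\vt p)=\Delta w,\qquad \int(w-\eps\vt p)=0,\\
\delta^2\lambda\vt^2p-\dv(\vt^2\nabla p)=\delta\bigl(b_s(w-p)+f\bigr).
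\end{cases}
\end{equation}
The first line contains no large coefficient, and it gives $w=\eps T_\lambda(\vt p)$. We can therefore reduce \eqref{forced} to one scalar equation which is regular at $\delta=0$.

Let $\mathcal Gh$ be the solution $v$ of $-\dv(\vt^2\nabla v)=h-\langle h\rangle$ with $\langle v\rangle=0$. The operator $\mathcal G$ is bounded on $C(\Ob)$. On this space define
\begin{gather*}
\mathcal Bp=b_s\bigl(p-\eps T_\lambda(\vt p)\bigr)+\delta\lambda\vt^2p,\qquad
\mathcal Q=(\mathrm{Id}+\delta\mathcal G\mathcal B)^{-1},\\
F_\delta(\lambda,s)=\int\mathcal B\mathcal Q1,\qquad
\mathcal Jf=\int\bigl(f-\delta\mathcal B\mathcal Q\mathcal Gf\bigr).
\end{gather*}

\begin{lemma}\label{lem-reduction}
Let $K\subset\mathcal O$ be compact. There is $\delta_K>0$ such that $\mathcal Q$, $F_\delta$ and $\mathcal J$ are defined and analytic in $(\lambda,s,\delta)$ for $\lambda$ near $K$, $|s|\le s_0$ and $|\delta|\le\delta_K$. At $\delta=0$ they equal $\mathrm{Id}$, $F_0$ and $f\mapsto\int f$. For $0<\delta\le\delta_K$, the solutions of \eqref{forced} are exactly the pairs
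\begin{equation}\label{solution}
p=\mathcal Q(c+\delta\mathcal Gf),\qquad w=\eps T_\lambda(\vt p),\qquad\text{where }c\in\C\text{ and }\ c\,F_\delta(\lambda,s)=\mathcal Jf .
\end{equation}
Moreover $c=\langle p\rangle$.
\end{lemma}
\begin{proof}
The operator $\mathcal B$ is analytic in $(\lambda,s,\delta)$, so $\mathcal Q$ is given by a Neumann series for small $|\delta|$. At $\delta=0$ we have $\mathcal B1=b_s(1-T_\lambda\vt)=b_sT_\lambda\zeta$, which gives the stated values.

After eliminating $w$, problem \eqref{forced} reads $-\dv(\vt^2\nabla p)=\delta(f-\mathcal Bp)$. For $\delta>0$ this is equivalent to
\[
p=c+\delta\mathcal G(f-\mathcal Bp),\qquad \int(f-\mathcal Bp)=0,
\]
with a constant $c$, which is necessarily $\langle p\rangle$. The first identity is the formula for $p$ in \eqref{solution}. Inserting it into the second gives the condition on $c$.
\end{proof}

Lemma~\ref{lem-reduction} controls bounded sets of $\lambda$. For the stability of the periodic solutions we must also exclude large eigenvalues in $\Pi$.

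\begin{proposition}\label{prop-spectrum}
There are $s_\delta\to0$ and $\omega_\delta\to\omega$, as $\delta\to0$, such that the following holds for all small $\delta>0$. At $s=s_\delta$ the only eigenvalues in $\Pi$ are $\pm\ii\omega_\delta$, and they are algebraically simple. The eigenvalue $\lambda(s)$ with $\lambda(s_\delta)=\ii\omega_\delta$ satisfies $F_\delta(\lambda(s),s)=0$ and $\Re\lambda'(s_\delta)<0$.
\end{proposition}
\begin{proof}
(a) By Lemmas~\ref{lem-nondeg} and \ref{lem-reduction} and the implicit function theorem, there are $(\omega_\delta,s_\delta)\to(\omega,0)$ with $F_\delta(\ii\omega_\delta,s_\delta)=0$. This zero is simple in $\lambda$ for small $\delta$, so it continues to a curve of zeros $\lambda(s)$. These are eigenvalues, by \eqref{solution} with $f=0$. Identity \eqref{transversal} gives $\Re\lambda'(s_\delta)\to-\int\hat b^2<0$.

(b) By \eqref{solution}, the eigenspace of $\ii\omega_\delta$ has dimension one. In the variables $(w,p)$, the resolvent equation is \eqref{forced} with an additional forcing $f_1$ of mean zero in the first equation. We remove it by subtracting $(\lambda-\Delta)^{-1}f_1$ from $w$. This function has mean zero and is holomorphic near $\ii\omega_\delta$. Formula \eqref{solution} then shows that $F_\delta(\lambda,s_\delta)$ times the resolvent is holomorphic near $\ii\omega_\delta$. The resolvent has a simple pole there, so the eigenvalue is algebraically simple.

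(c) Suppose that, along a sequence $\delta\to0$, there is a further eigenvalue $\lambda_\delta\in\Pi$ at $s=s_\delta$. If a subsequence of $\lambda_\delta$ converges, its limit is a zero of $F$ in $\Pi$, hence equals $\pm\ii\omega$. By Hurwitz's theorem $F_\delta(\cdot,s_\delta)$ has only one zero near each of these points, which is a contradiction. Thus $|\lambda_\delta|\to\infty$.

Let $(w_\delta,p_\delta)$ be an eigenfunction with $\|p_\delta\|_2=1$. Lemma~\ref{lem-T}(b) gives $\|w_\delta\|_2\le1$. Test the second line of \eqref{forced} by $\bar p_\delta$ and take real parts. Since $\Re\lambda_\delta\ge0$,
\begin{equation}\label{energy}
\int\vt^2|\nabla p_\delta|^2+\delta\int b_{s_\delta}|p_\delta|^2\le\delta\,\Re\int b_{s_\delta}w_\delta\bar p_\delta .
\end{equation}
Hence $\nabla p_\delta\to0$ in $L^2$, and a subsequence of $p_\delta$ converges in $L^2$ to a constant $c\ne0$. By Lemma~\ref{lem-T}(b) again, $w_\delta=\eps T_{\lambda_\delta}(\vt p_\delta)\to c\vt$ in $L^2$. Dividing \eqref{energy} by $\delta$ and passing to the limit, we obtain $\int b\le\int b\vt$. This is impossible because $\vt<1$.
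\end{proof}

\subsection{Exact periodic solutions}
Fix a small $\delta>0$. The deviation $u$ of $(S,I)$ from the equilibrium solves an equation in $X$ of the form considered in Theorem~\ref{thm-hopf}. Its linear part is $\operatorname{diag}(d_S\Delta,d_I\Delta)$. Its nonlinearity is smooth near $u=0$ because the equilibrium is positive, and it takes values in $X$ because the two reaction terms have sum zero. Proposition~\ref{prop-spectrum} verifies the spectral hypotheses.

We obtain periodic solutions with small amplitude $a$, frequency $\omega(a)$ and parameter $s(a)$, where $\omega(0)=\omega_\delta$ and $s(0)=s_\delta$. We normalize the eigenfunction by taking $c=1$ in \eqref{solution}. The next result determines on which side of $s_\delta$ these solutions lie.

\begin{proposition}\label{prop-direction}
There are real numbers $\ell_\delta$, with $\ell_\delta\to\ell$ as $\delta\to0$, such that for each small $\delta>0$
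\[
\Re\lambda(s(a))=-\ell_\delta a^2+o(a^2)\qquad\text{as }a\to0 .
\]
\end{proposition}
\begin{proof}
All expansions in $a$ are taken in the uniform norm, with $\delta$ fixed.

(a) Put $q=w-p$, so that $w-\eps\vt p=zp+q$. The fraction in \eqref{eq-p} equals $q+g$, where
\begin{equation}\label{g}
g=-\frac{q^2}{zp+q}=-\frac{q^2}{z}+\frac{q^2(p-1)}{z}+\frac{q^3}{z^2}+O\bigl(|q|^4+|p-1|^4\bigr).
\end{equation}
Regard the periodic solution as a $2\pi$-periodic function of $\tau=\omega(a)t$. Let $w^{(j)},p^{(j)},q^{(j)},g^{(j)}$ be the coefficients of $e^{\ii j\tau}$ in $w-1$, $p-1$, $q$ and $g$. By Lemma~\ref{lem-variables}, the pair $(w^{(j)},p^{(j)})$ solves \eqref{forced} with
\[
\lambda=\ii j\omega(a),\qquad s=s(a),\qquad f=b_{s(a)}g^{(j)} .
\]

To first order in $a$ we have
\[
p-1=2a\Re(p_1e^{\ii\tau})+O(a^2),\qquad q=2a\Re(q_1e^{\ii\tau})+O(a^2),
\]
where $p_1=\mathcal Q1$ and $q_1=\eps T_{\ii\omega_\delta}(\vt p_1)-p_1$. In particular $\langle p^{(1)}\rangle=a+O(a^2)$. As $\delta\to0$, we have $p_1\to1$, $q_1\to-\psi_1$ and $z\to\zeta$ uniformly on $\Ob$.

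(b) From \eqref{g},
\[
g^{(0)}=-2a^2\frac{|q_1|^2}{z}+O(a^3),\qquad g^{(2)}=-a^2\frac{q_1^2}{z}+O(a^3).
\]
For small $\delta$, the numbers $F_\delta(0,s_\delta)$ and $F_\delta(2\ii\omega_\delta,s_\delta)$ are nonzero. Formula \eqref{solution} therefore gives $q^{(j)}=a^2q_j+O(a^3)$ for $j=0,2$. It also shows that $q_j\to-c_j\psi_j$ uniformly as $\delta\to0$, with $c_j$ as in \eqref{c02}.

(c) The term of order $a^2$ in $g$ has no first harmonic. At order $a^3$, the first harmonic of $q^2$ involves only $q_1$, $q_0$ and $q_2$. Hence $g^{(1)}=a^3g_3+O(a^4)$, where
\[
g_3=-\frac{2(q_1q_0+\bar q_1q_2)}{z}+\frac{2|q_1|^2p_1+q_1^2\bar p_1}{z}+\frac{3|q_1|^2q_1}{z^2}.
\]
The condition on $c$ in \eqref{solution}, for $j=1$, now reads
\begin{equation}\label{bifurcation}
F_\delta\bigl(\ii\omega(a),s(a)\bigr)=a^2\Gamma_\delta+O(a^3),\qquad \Gamma_\delta=\mathcal J(b_{s_\delta}g_3),
\end{equation}
with $\mathcal J$ evaluated at $(\ii\omega_\delta,s_\delta)$. The limits in (a) and (b) give $\Gamma_\delta\to\Gamma$, with $\Gamma$ as in \eqref{Gamma}.

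Near $(\ii\omega_\delta,s_\delta)$ we can write $F_\delta(\lambda,s)=(\lambda-\lambda(s))E(\lambda,s)$. Here $E$ is continuous and equals $\partial_\lambda F_\delta\neq0$ at that point. Divide \eqref{bifurcation} by $E$ and take real parts. The assertion follows with
\[
\ell_\delta=\Re\frac{\Gamma_\delta}{\partial_\lambda F_\delta(\ii\omega_\delta,s_\delta)},
\]
which tends to $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
\begin{proof}[Completion of the proof of Theorem \ref{thm-main}]
Fix the two profiles of Proposition~\ref{prop-sign}. Choose $\delta_0>0$ so that, for both profiles and all $0<\delta\le\delta_0$, the results above apply and $\ell_\delta$ has the sign of $\ell$. Put $\Lambda=\delta_0^{-2}$. Given $d_I\ge\Lambda d_S$, let $\delta=(d_S/d_I)^{1/2}$ and rescale time so that $d_S=1$.

Take the rates \eqref{rates-delta} with $s=s(a)$ and $a>0$ small. They are smooth and positive, $\beta-\gamma$ changes sign, and $\mathcal R_0>1$ by Lemma~\ref{lem-converse}. Choose $\kappa$ so that the equilibrium has total population $N$. The periodic solution has the same total population and is not constant in time. It is positive because it is uniformly close to the equilibrium.

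For the profile with $\ell<0$, Proposition~\ref{prop-direction} gives $\Re\lambda(s(a))>0$. The equilibrium is linearly unstable, and the periodic solution is orbitally asymptotically stable by Theorem~\ref{thm-hopf}. This proves (i).

For the profile with $\ell>0$, we have $\Re\lambda(s(a))<0$. The linearized operator at $s(a)$ is a small bounded perturbation of the one at $s_\delta$. Its eigenvalues other than $\lambda(s(a))$ and $\overline{\lambda(s(a))}$ therefore stay outside $\Pi$. The equilibrium is locally asymptotically stable by \cite[Theorem~5.1.1]{Henry81}, which proves (ii).

Returning to the original time variable multiplies $\beta$ and $\gamma$ by $d_S$, and leaves $\mathcal R_0$ unchanged.
\end{proof}

\section{The problem with close diffusion rates}\label{sec-close}

In both proofs we estimate $p$ in terms of $w$, with a constant independent of $B$. Equation \eqref{eq-w} then estimates $w$ in terms of $\eps p$.

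\subsection{Linear stability}
\begin{proof}[Proof of Theorem \ref{thm-local}]
The hypothesis means that $|\eps|\le1/2$, and it implies $r\ge1/2$. Let $(w,p)$ solve \eqref{eigen} with $\lambda\in\Pi$. If $\lambda=0$, then $w$ is constant and the second equation gives $p=w$. The integral condition becomes $w\int z=0$, so $w=p=0$.

Now let $\lambda=|\lambda|e^{2\ii\alpha}\ne0$, with $|\alpha|\le\pi/4$. Put
\[
\|v\|_\lambda^2=\int\vt^2\bigl(|\lambda||v|^2+d_I|\nabla v|^2\bigr),\qquad
Y_0=|\lambda|\int|w|^2,\qquad Y_1=d_S\int|\nabla w|^2 .
\]
Testing the second equation by $\bar p-\bar w$ gives
\[
\int\vt^2\bigl(\lambda|p|^2+d_I|\nabla p|^2\bigr)+\int B|p-w|^2=\int\vt^2\bigl(\lambda p\bar w+d_I\nabla p\cdot\nabla\bar w\bigr).
\]
Multiply by $e^{-\ii\alpha}$ and take real parts. The term containing $B$ is nonnegative, so $\cos\alpha\,\|p\|_\lambda^2\le\|p\|_\lambda\|w\|_\lambda$. Since $\vt<1$ and $d_I\le2d_S$, it follows that
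\[
|\lambda|\int\vt^2|p|^2\le\|p\|_\lambda^2\le2\|w\|_\lambda^2\le2(Y_0+2Y_1).
\]
Testing the first equation by $\bar w$ gives $e^{2\ii\alpha}Y_0+Y_1=\eps\lambda\int\vt p\bar w$. We take squared moduli and use $\cos2\alpha\ge0$ to get
\[
Y_0^2+Y_1^2\le\eps^2Y_0\,|\lambda|\int\vt^2|p|^2\le\tfrac12Y_0^2+Y_0Y_1 .
\]
Thus $\frac14Y_0^2+(\frac12Y_0-Y_1)^2\le0$. Hence $w=0$, and then $p=0$. There is no eigenvalue in $\Pi$, and local asymptotic stability follows from \cite[Theorem~5.1.1]{Henry81}.
\end{proof}

\subsection{Global convergence}
\begin{proof}[Proof of Theorem \ref{thm-global}]
We take $c_\Omega\le\frac12\log2$. Then $|\eps|\le1/2$, and Theorem~\ref{thm-local} gives local stability. Rescale time so that $d_I=1$ and $d_S=r\in[1/2,3/2]$.

(a) The solution is bounded for large times. Indeed,
\[
I(t+1)\le e^{\|\beta\|_\infty}e^{\Delta}I(t),\qquad
S(t+1)\le e^{r\Delta}S(t)+\|\gamma\|_\infty\sup_{t\le t'\le t+1}\|I(t')\|_\infty .
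\]
The operators $e^\Delta$ and $e^{r\Delta}$ map $L^1$ to $L^\infty$, and the total population is conserved. We may thus define the finite numbers
\[
m=\liminf_{t\to\infty}\min_{\Ob}w,\qquad M=\limsup_{t\to\infty}\max_{\Ob}w,\qquad c=\frac{M+m}2,\qquad D=\frac{M-m}2 .
\]

(b) We recover $p$ from $w$ by scalar comparison. Equation \eqref{eq-p} has the form
\[
\partial_tp=\vt^{-2}\dv(\vt^2\nabla p)+k(x,t)\,p\,(w-p),\qquad k=\frac{Bz}{\vt^2(w-\eps\vt p)} .
\]
By (a), $k\ge k_0>0$ for large times. Given $\eta>0$, choose $t_0$ so that this bound holds and $m-\eta\le w\le M+\eta$ for $t\ge t_0$.

A solution of $y'=k_0y(M+\eta-y)$ with $y(t_0)\ge M+\eta$ is a supersolution. If $m>\eta$, a solution of $y'=k_0y(m-\eta-y)$ with $0<y(t_0)\le m-\eta$ is a subsolution. Since $p(t_0)$ is positive and bounded, we can start them above and below $p(t_0)$, respectively. Letting $t\to\infty$ and then $\eta\to0$ gives
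\begin{equation}\label{comparison}
m\le\liminf_{t\to\infty}\min_{\Ob}p\le\limsup_{t\to\infty}\max_{\Ob}p\le M .
\end{equation}
When $m=0$ the first inequality is trivial.

(c) Fix $D'>D$, and increase $t_0$ so that $|w-c|\le D'$ and $|p-c|\le D'$ for $t\ge t_0$. In this step and the next, $C$ depends only on $\Omega$. Put
\[
u=\vt(p-c)=\frac{I-cI_*}{\kappa},\qquad\text{so that}\quad \frac{S-cS_*}{\kappa}=\frac{w-c-u}{r}.
\]
The reaction term in \eqref{sis} is homogeneous of degree one, so $(cS_*,cI_*)$ is a steady state. Its partial derivatives with respect to $S$ and $I$ are bounded by $A$ on the positive quadrant. Hence
\[
\partial_tu-\Delta u=h,\qquad |u|\le D',\qquad |h|\le5AD'\qquad\text{for }t\ge t_0 .
\]
For $t\ge t_0+1/A$, Duhamel's formula gives
\[
u(t)=e^{\Delta/A}u(t-1/A)+\int_0^{1/A}e^{\tau\Delta}h(t-\tau)\dd\tau .
\]
Applying \eqref{heat} to this identity, and also directly to $u(t)$, we obtain for every $\sigma>0$
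\begin{equation}\label{two-bounds}
\|\Delta e^{r\sigma\Delta}u(t)\|_\infty\le CD'\min\Bigl\{\frac{e^{-\mu r\sigma}}{\sigma},\ A+A\int_0^{1/A}\frac{\dd\tau}{\sigma+\tau}\Bigr\}.
\end{equation}
Use the second bound for $\sigma\le1/A$ and the first for $\sigma\ge1/A$. Since $A\ge2$, the integral of the right-hand side over $\sigma\in(0,\infty)$ is at most $CD'\log A$.

(d) By \eqref{eq-w}, the function $v=w-c-\eps u$ satisfies $\partial_tv-r\Delta v=r\eps\Delta u$. Its mean $\langle v\rangle$ is constant in time. With $t_1=t_0+1/A$,
\[
v(t)=e^{r(t-t_1)\Delta}v(t_1)+r\eps\int_0^{t-t_1}\Delta e^{r\sigma\Delta}u(t-\sigma)\dd\sigma .
\]
The first term tends uniformly to $\langle v\rangle$. Estimate \eqref{two-bounds} therefore gives
\[
\limsup_{t\to\infty}\|w(t)-c-\langle v\rangle\|_\infty\le C|\eps|D'\log A .
\]
The left-hand side is at least $D$. Letting $D'\downarrow D$ and using \eqref{window}, we get $D\le Cc_\Omega D$. If $c_\Omega<1/C$, then $D=0$. By \eqref{comparison}, both $w$ and $p$ converge uniformly to $c$. Finally, the identity $\int(w-\eps\vt p)=\int z$ gives $c=1$.
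\end{proof}

\appendix
\section{Scalar results for the Neumann Laplacian}

\begin{lemma}\label{lem-T}
The operators $T_\lambda$ have the following properties.
\begin{enumerate}
\item[(a)] $T_\lambda1=1$ and $\overline{T_\lambda f}=T_{\bar\lambda}\bar f$. For $n<k<\infty$, the map $\lambda\mapsto T_\lambda$ is holomorphic on $\mathcal O$ with values in the bounded operators from $L^k(\Omega)$ to $C(\Ob)$. If $f\in C^\infty(\Ob)$, then $T_\lambda f\in C^\infty(\Ob)$.
\item[(b)] $\|T_\lambda f\|_2\le\|f\|_2$ for $\lambda\in\Pi$, and $T_\lambda f\to f$ in $L^2$ as $|\lambda|\to\infty$ in $\Pi$.
\item[(c)] $T_\lambda f=f+\lambda^{-1}T_\lambda\Delta f$ for $f\in C_c^\infty(\Omega)$ and $\lambda\ne0$.
\item[(d)] $(\lambda-\lambda')T_\lambda T_{\lambda'}=\lambda T_{\lambda'}-\lambda'T_\lambda$ for $\lambda,\lambda'\in\mathcal O$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_\lambda f=\langle f\rangle+\lambda(\lambda-\Delta)^{-1}(f-\langle f\rangle)$, where the resolvent is taken on functions of mean zero. There it is holomorphic on $\mathcal O$, with values in $W^{2,k}(\Omega)\subset C(\Ob)$. Together with elliptic regularity this gives (a).

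The operator $T_\l$ fixes constants, and it multiplies a Neumann eigenfunction with eigenvalue $\mu_j>0$ by $\lambda/(\lambda+\mu_j)$. On $\Pi$ this multiplier has modulus at most one, and it tends to one as $|\lambda|\to\infty$. This proves (b). Identities (c) and (d) are checked on each eigenfunction.
\end{proof}

The Neumann Laplacian generates an analytic semigroup on $C(\Ob)$ \cite[Section~3.1]{Lunardi95}. On functions of mean zero its spectrum lies in $(-\infty,-\mu_1]$. Hence there are $C,\mu>0$, depending only on $\Omega$, such that
\begin{equation}\label{heat}
\|e^{t\Delta}f-\langle f\rangle\|_\infty+t\,\|\Delta e^{t\Delta}f\|_\infty\le Ce^{-\mu t}\|f\|_\infty,\qquad t>0 .
\end{equation}

\section{The Hopf bifurcation theorem}

We use the following standard form of the theorem, with exchange of stability. See \cite{CR77}, \cite[Section~6.4]{Henry81} and \cite[Sections~I.8 and I.12]{Kielhofer12}.

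\begin{theorem}\label{thm-hopf}
Let $L$ generate an analytic semigroup on a real Banach space $X$ and have compact resolvent. Let $G$ be a smooth map from a neighborhood of $(0,s_*)$ in $X\times\R$ to $X$, with $G(0,s)=0$. Assume that the only eigenvalues of $L+D_uG(0,s_*)$ in $\Pi$ are $\pm\ii\omega_*$, with $\omega_*>0$, and that they are algebraically simple. Let $\Phi$ be an eigenvector for $\ii\omega_*$. Assume also that the continuation $\lambda(s)$ of this eigenvalue satisfies $\Re\lambda'(s_*)\ne0$.

Then there is a smooth curve $a\mapsto(s(a),\omega(a),U_a)\in\R^2\times C(\R/2\pi\mathbb Z;X)$, defined near $a=0$, such that
\[
s(0)=s_*,\qquad\omega(0)=\omega_*,\qquad U_a(\tau)=2a\Re(e^{\ii\tau}\Phi)+O(a^2),
\]
and $u(t)=U_a(\omega(a)t)$ solves $u'=Lu+G(u,s(a))$. If $\lim_{a\to0}a^{-2}\Re\lambda(s(a))>0$, this periodic solution is orbitally asymptotically stable for all small $a\ne0$.
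\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABLN07} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic patch model, \emph{SIAM J. Appl. Math.} 67 (2007), 1283--1309.

\bibitem{ABLN08} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.

\bibitem{CR77} M. G. Crandall and P. H. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, \emph{Arch. Rational Mech. Anal.} 67 (1977), 53--72.

\bibitem{CLL17} R. Cui, K.-Y. Lam and Y. Lou, Dynamics and asymptotic profiles of steady states of an epidemic model in advective environments, \emph{J. Differential Equations} 263 (2017), 2343--2373.

\bibitem{CM09} R. Curtain and K. Morris, Transfer functions of distributed parameter systems: a tutorial, \emph{Automatica} 45 (2009), 1101--1116.

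\bibitem{DD94} E. N. Dancer and Y. Du, Competing species equations with diffusion, large interactions, and jumping nonlinearities, \emph{J. Differential Equations} 114 (1994), 434--475.

\bibitem{DengWu16} K. Deng and Y. Wu, Dynamics of a susceptible-infected-susceptible epidemic reaction-diffusion model, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 146 (2016), 929--946.

\bibitem{FP90} B. Fiedler and P. Pol\'a\v cik, Complicated dynamics of scalar reaction diffusion equations with a nonlocal term, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 167--192.

\bibitem{Henry81} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HSD81} H. W. Hethcote, H. W. Stech and P. van den Driessche, Nonlinear oscillations in epidemic models, \emph{SIAM J. Appl. Math.} 40 (1981), 1--9.

\bibitem{Kielhofer12} H. Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Appl. Math. Sci. 156, Springer, 2012.

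\bibitem{LT26} Z. Li and S. Terracini, Multiple positive solutions near segregated profiles in Lotka-Volterra competition systems with asymmetric interactions, arXiv:2611.33975 (2026).

\bibitem{Lunardi95} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Nishiura82} Y. Nishiura, Global structure of bifurcating solutions of some reaction-diffusion systems, \emph{SIAM J. Math. Anal.} 13 (1982), 555--593.

\bibitem{Peng09} R. Peng, Asymptotic profiles of the positive steady state for an SIS epidemic reaction-diffusion model. Part I, \emph{J. Differential Equations} 247 (2009), 1096--1119.

\bibitem{PengLiu09} R. Peng and S. Liu, Global stability of the steady states of an SIS epidemic reaction-diffusion model, \emph{Nonlinear Anal.} 71 (2009), 239--247.

\bibitem{PengYi13} R. Peng and F. Yi, Asymptotic profile of the positive steady state for an SIS epidemic reaction-diffusion model: effects of epidemic risk and population movement, \emph{Phys. D} 259 (2013), 8--25.

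\bibitem{PengZhao12} R. Peng and X.-Q. Zhao, A reaction-diffusion SIS epidemic model in a time-periodic environment, \emph{Nonlinearity} 25 (2012), 1451--1471.

\bibitem{Pierre10} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, \emph{Milan J. Math.} 78 (2010), 417--455.

\end{thebibliography}

\end{document}
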